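# Relativistic effects on the radial velocities of the stars orbiting Sgr A* in the presence of arbitrary perturbers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how far the relativistic changes in the radial velocity of a star orbiting Sgr A* can be separated from those caused by diffuse matter. We assume no symmetry, density profile or stationarity for that matter, only a bound $\mathcal A$ on the acceleration it produces. Working to first order in the perturbations, we find the exact worst-case error with which the orbit-to-orbit changes of the radial velocity curve determine the black hole's spin.

At fixed semi-major axis, the spurious precession of the orbital plane grows as $(1-e^2)^{-1/2}$. Exactly one spectroscopic observable, the change of $\sin i\,\sin\omega$, keeps the Lense–Thirring signal and escapes this growth. We then give a closed-form combination of seven radial velocities from one pericentre passage whose contamination falls as $(1-e^2)^2$. No use of the trajectory can improve this exponent.

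For the star S301, the two observables tolerate perturbing accelerations about 14 and 200 times larger than the nodal precession does. With $\mathcal A=3.2\times10^{-6}$ m s$^{-2}$, the worst-case error in the dimensionless spin falls from 3.0 to 0.21 and to at most 0.015, respectively.

## 1. Introduction

The stars orbiting the supermassive black hole (SBH) in Sgr A* have become probes of general relativity. The gravitational redshift and Schwarzschild precession of S2 have been measured (GRAVITY Collaboration 2018, 2020). The star S301, with eccentricity $e\simeq0.983$, passes close enough to be sensitive to the SBH's spin, and radial velocities accurate to 1 km s$^{-1}$ are anticipated for it (Abd El Dayem et al. 2026).

Iorio (2011) estimated the long-term changes of the radial velocity $v_\rho$ due to the gravitoelectric (GE) and gravitomagnetic (GM) fields of the SBH, its quadrupole moment, and a Plummer sphere of dark remnants. Iorio (2017) gave instantaneous and per-orbit shifts for the SBH's field with arbitrary orientation. Iorio (2026) stressed that the GE term must be subtracted accurately before the GM term of S301 can be seen.

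The diffuse matter is the harder obstacle, because it need not be spherical, smooth or static. Its torques can imitate frame dragging (Merritt et al. 2010). Piran et al. (2026) find that a disc of $10^3M_\odot$, within the present mass limit (GRAVITY Collaboration 2024), moves the node of S301 by up to 2.5 times the largest Lense–Thirring amount. They propose calibrating a disc model with other stars.

It is also known that relativistic effects accumulate near pericentre and Newtonian ones near apocentre, and that this helps to separate them (Angélil & Saha 2014; Psaltis, Wex & Kramer 2016; Heißel et al. 2022; Hu & Shao 2026). Those studies treat particular populations of perturbers. To our knowledge, none gives an error bound valid for all perturbers or establishes how small the error can be.

Here we replace the Plummer sphere by an arbitrary acceleration of size at most $\mathcal A$. Let $a$ be the semi-major axis and $\boldsymbol J$ the angular momentum of the SBH, and put

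$$
j=\sqrt{1-e^2},\quad p=aj^2,\quad \beta^2=\frac{GM_\bullet}{c^2p},\quad \epsilon=\frac{\mathcal Aa^2}{GM_\bullet},\quad \boldsymbol\chi=\frac{c\boldsymbol J}{GM_\bullet^2}. \tag{1}
$$

We show that, as $e\to1$, the worst-case error $\delta\chi$ in a spin component scales as

$$
\beta^3\delta\chi\sim\begin{cases}\epsilon/j&\text{for the node, inclination or semi-amplitude, generically},\\ \epsilon&\text{for the best long-term spectroscopic observable},\\ \epsilon j^4&\text{for the best use of the trajectory}.\end{cases} \tag{2}
$$

The first two lines are obtained with exact constants for every eccentricity. Seven radial velocities attain the third.

Section 2 treats the perturbing accelerations. Section 3 derives their effects on the radial velocity and proves eq. (2). Section 4 applies the results to S301, and Section 5 summarizes them.

## 2. The perturbing accelerations

### 2.1 General setting

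We work to first order in the perturbing accelerations and keep each effect at its leading order in $\beta$. We take $M_\bullet$ as known, and return to its uncertainty in Section 4. The orbit is neither circular, face-on nor edge-on.

Let $\hat{\boldsymbol p}$ point to pericentre, let $\hat{\boldsymbol h}$ be the orbit normal, and let $\hat{\boldsymbol q}=\hat{\boldsymbol h}\times\hat{\boldsymbol p}$. Triples of components refer to $(\hat{\boldsymbol p},\hat{\boldsymbol q},\hat{\boldsymbol h})$. The subscripts $R,T,N$ denote the usual radial, transverse and normal components. With $f$ the true anomaly,

$$
w=1+e\cos f,\qquad r=p/w,\qquad X=r\cos f,\qquad Y=r\sin f .
$$

We write $n=2\pi/P_{\rm b}$ for the mean motion, $h=\sqrt{GM_\bullet p}$, and $\langle\cdot\rangle$ for the time average over one revolution.

In one revolution an acceleration $\boldsymbol A$ turns the triad through a small rotation vector $\boldsymbol\Theta$. The Gauss equations for the three angular elements are equivalent to

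$$
\Theta_\alpha=\frac{2\pi a}{GM_\bullet j}\langle\boldsymbol k_\alpha\cdot\boldsymbol A\rangle,\qquad
\boldsymbol k_p=X\hat{\boldsymbol h},\quad \boldsymbol k_q=Y\hat{\boldsymbol h},\quad \boldsymbol k_h=\frac{Y\hat{\boldsymbol T}-p\,\hat{\boldsymbol p}}{e}. \tag{3}
$$

Note that $e\boldsymbol k_h=-p\cos f\,\hat{\boldsymbol R}+(r+p)\sin f\,\hat{\boldsymbol T}$.

### 2.2 General relativity

The GE field gives $\boldsymbol\Theta^{\rm GE}=6\pi\beta^2\hat{\boldsymbol h}$.

For the GM field we need the motion within a revolution. This is known (Damour & Schäfer 1988; Wex 1995), and we record it in a form that can be checked directly. In units $GM_\bullet=p=1$ the unit of velocity is $\beta c$ and $\dot f=w^2$. The acceleration is

$$
\boldsymbol A^{\rm GM}=2\beta^3w^3\,\boldsymbol v\times(\boldsymbol\chi-3\chi_R\hat{\boldsymbol R}), \tag{4}
$$

with components

$$
(A_R,A_T,A_N)=2\beta^3w^3\,\big(w\chi_h,\ -e\chi_h\sin f,\ 2w\chi_R+e\chi_T\sin f\big).
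$$

Let $\delta r$, $\delta\theta$ and $\delta z$ be the radial, angular and normal displacements at fixed time, and let a prime denote $d/df$. The linearized equations of motion are

$$
\delta h=2w\,\delta r+\delta\theta',\qquad \delta h'=r^3A_T,
$$

$$
\delta\ddot r=2w^3\delta h+(2w^3-3w^4)\delta r+A_R,\qquad (w\,\delta z)''+w\,\delta z=r^3A_N .
$$

Since $\chi_R'=\chi_T$ and $\chi_T'=-\chi_R$, substitution verifies the solution

$$
\delta r=2\beta^3\chi_h,\quad \delta\theta=-2\beta^3\chi_h(2f+e\sin f),\quad \delta z=-2\beta^3r\chi_T(f+e\sin f). \tag{5}
$$

Any other solution differs from this one by a change of Keplerian elements. The terms proportional to $f$ give

$$
\boldsymbol\Theta^{\rm GM}=4\pi\beta^3(\chi_p,\ \chi_q,\ -2\chi_h). \tag{6}
$$

### 2.3 The quadrupole moment

For a Kerr black hole, the standard oblateness precession (Barker & O'Connell 1975) is

$$
\boldsymbol\Theta^{Q_2}=\tfrac{3\pi}{2}\beta^4\left[(5\chi_h^2-\chi^2)\hat{\boldsymbol h}-2\chi_h\boldsymbol\chi\right]. \tag{7}
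$$

It is smaller than eq. (6) by a factor of order $\beta\chi$, so it does not enter the leading-order spin errors. None of the three effects considered so far changes $a$ or $e$ over a revolution.

### 2.4 Arbitrary diffuse matter

Let $\boldsymbol A(t)$ be the acceleration of the star relative to the SBH due to all other matter. We use either of the hypotheses

$$
\text{(H1)}\quad\langle A^2\rangle\le\mathcal A^2,\qquad\qquad\text{(H2)}\quad|\boldsymbol A(t)|\le\mathcal A .
$$

The first is weaker and allows brief close encounters.

The three kernels in eq. (3) are mutually orthogonal under the time average, because $\langle XY\rangle=0$ and $\boldsymbol k_h$ lies in the orbital plane. Integration in the eccentric anomaly gives

$$
\langle X^2\rangle=\tfrac12a^2(1+4e^2),\qquad\langle Y^2\rangle=\tfrac12a^2j^2,\qquad\langle Y\sin f\rangle=\tfrac12p .
$$

Also, $e^2k_h^2=Y^2+p^2+2pY\sin f$. The quantities $\sigma_\alpha^2=\langle k_\alpha^2\rangle/(aj)^2$ are therefore

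$$
\sigma_p^2=\frac{1+4e^2}{2j^2},\qquad\sigma_q^2=\frac12,\qquad\sigma_h^2=\frac{5-4e^2}{2e^2}. \tag{8}
$$

By the Cauchy–Schwarz inequality, for any vector $\boldsymbol u$,

$$
\max_{\rm(H1)}|\boldsymbol u\cdot\boldsymbol\Theta|=2\pi\epsilon\,\big(\sigma_p^2u_p^2+\sigma_q^2u_q^2+\sigma_h^2u_h^2\big)^{1/2}, \tag{9}
$$

with equality for $\boldsymbol A\propto\sum_\alpha u_\alpha\boldsymbol k_\alpha$.

This extremal acceleration has $A_R$ even and $A_T$ odd in $f$. The Gauss equations for $a$ and $e$ multiply $A_R$ by odd functions and $A_T$ by even ones, so it leaves $a$ and $e$ unchanged after a revolution.

Each kernel obeys $k_\alpha^2\le\frac52\langle k_\alpha^2\rangle$; for $\boldsymbol k_h$, use $Y\sin f\le2p$. The extremal acceleration is thus everywhere less than three times its root mean square. Under (H2), the maximum in eq. (9) is smaller by less than a factor of three.

The coefficients (8) are familiar from the theory of power-limited orbit transfers (Edelbaum 1965; Bonnard & Caillau 2007). The divergence of $\sigma_p$ expresses the ease with which an eccentric orbit rolls about its major axis (cf. Madigan & McCourt 2016).

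## 3. The radial velocity

Let $\hat{\boldsymbol\rho}$ be the line of sight, directed away from the observer. In terms of the inclination $i$ and the argument of pericentre $\omega$,

$$
(\rho_p,\rho_q,\rho_h)=(\sin i\sin\omega,\ \sin i\cos\omega,\ \cos i).
$$

The Keplerian radial velocity is

$$
v_\rho=v_0+\rho_p\dot X+\rho_q\dot Y=v_0+\beta c\,[-\rho_p\sin f+\rho_q(e+\cos f)]. \tag{10}
$$

Its shape is described by $P_{\rm b}$, $e$, $\omega$ and the semi-amplitude $K=\beta c\sin i$. Given $M_\bullet$, these four elements are equivalent to $a,e,\rho_p,\rho_q$.

A rotation of the triad gives

$$
\Delta\rho_p=\rho_q\Theta_h-\rho_h\Theta_q,\qquad\Delta\rho_q=\rho_h\Theta_p-\rho_p\Theta_h. \tag{11}
$$

For the effects of Sections 2.2 and 2.3, the change per orbit at fixed $f$ is thus $\Delta v_\rho=\Delta\rho_p\dot X+\Delta\rho_q\dot Y$. It depends on the phase and has zero time average, so it cannot be represented by a single acceleration $\langle\dot v_\rho\rangle$ as in Iorio (2011).

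By *long-term data* we mean the changes per orbit of $P_{\rm b},e,K,\omega$, with the known GE part removed. By eq. (11), they consist of $\Delta a$, $\Delta e$ and the projections $\boldsymbol u\cdot\boldsymbol\Theta$ with $\boldsymbol u\perp\hat{\boldsymbol\rho}$.

### 3.1 The spin from the long-term changes

**Result 1.** *The long-term data constrain only the components of $\boldsymbol\chi$ along the directions $\tilde{\boldsymbol u}=(u_p,u_q,-2u_h)$ with $\boldsymbol u\perp\hat{\boldsymbol\rho}$. Under (H1), the smallest worst-case error that any estimator can achieve for such a component is*

$$
\delta\chi(\boldsymbol u)=\frac{\epsilon}{2\beta^3}\left(\frac{\sigma_p^2u_p^2+\sigma_q^2u_q^2+\sigma_h^2u_h^2}{u_p^2+u_q^2+4u_h^2}\right)^{1/2}. \tag{12}
$$

We do not impose the Kerr limit $\chi\le1$ here. An error above unity means that the perturbers can imitate a maximal spin.

*Proof.* A spin along $(\rho_p,\rho_q,-\rho_h/2)$ rotates the orbit about the line of sight and is invisible. The vectors $\tilde{\boldsymbol u}$ are exactly those perpendicular to this direction.

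By eq. (6), $\boldsymbol u\cdot\boldsymbol\Theta^{\rm GM}=4\pi\beta^3\tilde{\boldsymbol u}\cdot\boldsymbol\chi$. By eq. (9), the estimator $\boldsymbol u\cdot\boldsymbol\Theta/(4\pi\beta^3|\tilde{\boldsymbol u}|)$ therefore has worst-case error (12).

Conversely, let $\boldsymbol A$ be the extremal acceleration in eq. (9). Since eq. (6) is invertible, some spin increment $\boldsymbol d$ produces the opposite rotation. The configurations $(\boldsymbol\chi+\boldsymbol d,\boldsymbol A)$ and $(\boldsymbol\chi-\boldsymbol d,-\boldsymbol A)$ then have identical long-term data, including $\Delta a=\Delta e=0$. Their spin components along $\tilde{\boldsymbol u}$ differ by $2\delta\chi(\boldsymbol u)$. Any estimator errs by at least $\delta\chi(\boldsymbol u)$ on one of them. ∎

As $e\to1$, the square root in eq. (12) diverges as $1/j$ unless $u_p=0$. Up to scale, the only vector perpendicular to $\hat{\boldsymbol\rho}$ with $u_p=0$ is $(0,-\rho_h,\rho_q)$. The corresponding observable is

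$$
\Delta\rho_p=\Delta(\sin i\sin\omega),\qquad\Delta\rho_p^{\rm GM}=-4\pi\beta^3(\rho_h\chi_q+2\rho_q\chi_h). \tag{13}
$$

It measures the tilt of the major axis towards the line of sight, which a roll about that axis cannot change. With $\mathcal N=(\rho_h^2+4\rho_q^2)^{1/2}$, its exact worst-case error is

$$
\delta\chi=\frac{\epsilon}{2\sqrt2\,\beta^3\mathcal N}\left(\rho_h^2+\frac{5-4e^2}{e^2}\,\rho_q^2\right)^{1/2}. \tag{14}
$$

This choice is optimal in the limit $e\to1$, since a minimizing unit vector must have $u_p\to0$.

It is also close to optimal at finite $j$. The ratio in eq. (12) is at least $\min(\sigma_p^2,\sigma_q^2,\sigma_h^2/4)\ge1/8$, so every long-term observable has

$$
\delta\chi\ge\frac{\epsilon}{4\sqrt2\,\beta^3}. \tag{15}
$$

For $e\ge0.8$ we have $\sigma_h^2\le2$, and eq. (14) is at most twice this bound for every orientation.

### 3.2 Static matter

A smooth static field affects $\rho_p$ still less, because the outgoing and incoming legs of the orbit nearly cancel. Assume (H2), and suppose that the accelerations at the points $(X,\pm Y)$ differ by at most $2\Lambda n^2|Y|$. This holds if the tidal tensor has norm at most $\Lambda n^2$.

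The kernel components $Y\hat{\boldsymbol h}$ and $Y\cos f\,\hat{\boldsymbol q}/e$ are odd in $Y$. They contribute at most $\Lambda n^2\langle Y^2\rangle$ and $\Lambda n^2\langle Y^2\rangle/e$ to the averages in eq. (3). The remaining component of $\boldsymbol k_h$ is $-(p+Y\sin f)\hat{\boldsymbol p}/e$, whose mean magnitude is $3p/(2e)$. Hence

$$
|\Delta\rho_p|\le\pi j\left[|\rho_h|\Lambda+\frac{|\rho_q|}{e}(3\epsilon+\Lambda)\right]. \tag{16}
$$

For $\Lambda\sim\epsilon$ this is smaller than the worst-case roll by a factor of order $j^2$.

A razor-thin disc is not smooth, so we treat separately the profile $\Sigma\propto1/R$ used by Piran et al. (2026). Without an outer edge its potential is $v_{\rm c}^2[\ln r+\ln(1+|\sin b|)]$, where $b$ is the latitude above the disc. Thus $A_R=-v_{\rm c}^2/r$ and $(A_T^2+A_N^2)^{1/2}\le v_{\rm c}^2/r$.

Put $\epsilon_{\rm d}=v_{\rm c}^2a/(GM_\bullet)$. By eq. (3), the radial part gives $\Theta_h=-2\pi\epsilon_{\rm d}j/(1+j)$. The other two parts change $\rho_p$ by at most

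$$
\epsilon_{\rm d}\int_0^{2\pi}|\sin E|\left[\rho_h^2+\rho_q^2(1+w)^2/e^2\right]^{1/2}dE,
$$

where $E$ is the eccentric anomaly and $w=j^2/(1-e\cos E)$. The triangle inequality then gives, for every orientation of the disc,

$$
|\Delta\rho_p|\le\epsilon_{\rm d}\left[4\sqrt{\rho_h^2+\frac{\rho_q^2}{e^2}}+\frac{2|\rho_q|j^2}{e^2}\ln\frac{1+e}{1-e}+\frac{2\pi|\rho_q|j}{1+j}\right]. \tag{17}
$$

By comparison, a disc tilted slightly about $\hat{\boldsymbol q}$ gives, in the limit of small tilt,

$$
|\Theta_p|=2\pi\epsilon_{\rm d}\langle|\cos f|\rangle/j\ge2\pi e\,\epsilon_{\rm d}/j .
$$

### 3.3 The spin from one pericentre passage

The bound (15) can be beaten by using the shape of the curve within one passage. Let $\delta v_\rho(f)$ be the residual with respect to a nearby Schwarzschild reference orbit, such as a best fit. We observe at $f=0$ and at $\pm f_k$, where

$$
(f_0,f_1,f_2,f_3)=(0,\ 60^\circ,\ 120^\circ,\ 150^\circ).
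$$

With $\ell=3(2+e)/(4-\sqrt3e)$, define the weights and normalization

$$
(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=\left(1,\ -\frac{3+(\sqrt3-1)\ell}{2},\ \frac{1+(\sqrt3+1)\ell}{2},\ -\ell\right), \tag{18}
$$

$$
\mathcal D=\frac{\pi}{12}\left[(3\sqrt3-2)\ell-\sqrt3\right]+\frac e4(2\ell-3).
$$

Since $\ell\ge3/2$, we have $\mathcal D>0$. The observable is

$$
\mathcal E=-\frac{1}{2\beta c\,\mathcal D}\sum_{k=0}^3\lambda_k\left[\delta v_\rho(f_k)+\delta v_\rho(-f_k)\right]. \tag{19}
$$

**Result 2.** *The observable $\mathcal E$ is independent of errors in $v_0,K,\omega,e$ and the time of pericentre. If $e\ge0.95$ and $|\boldsymbol A|\le\mathcal A$ while $|f|\le150^\circ$, then*

$$
\left|\mathcal E+2\beta^3(\rho_h\chi_q+2\rho_q\chi_h)\right|\le C\epsilon j^4+\frac{|\rho_q\kappa|}{\mathcal D}\frac{|\delta n|}{n}. \tag{20}
$$

*Here $\delta n$ is the error in the reference mean motion, $\kappa(e)=O(j^4)$, and*

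$$
C=\frac{15}{14\,\mathcal D}\sum_{k=1}^3|\lambda_k|\frac{e\sin f_k}{w(f_k)^2}<38 .
$$

*If (H2) holds on the whole orbit and $n$ is taken from the interval between two pericentre passages, then $|\delta n|/n<23\epsilon$. The spin component in eq. (13) is then measured with error $O(\epsilon j^4/\beta^3)$.*

*Proof.* We use units $GM_\bullet=p=1$, count $t$ from pericentre, and put

$$
\mathcal V={\rm span}\{1,\ \cos f,\ w^2\cos f,\ \sin f,\ w^2\sin f\}.
$$

*(i) Errors in the elements.* Errors in $v_0,K,\omega$ produce residuals in $\mathcal V$. So does an error in the time of pericentre, because $\dot v_\rho=-w^2(\rho_p\cos f+\rho_q\sin f)$.

At fixed mean anomaly, $\partial f/\partial e=(1+w)\sin f/j^2$. The identities

$$
(1+w)\sin f\cos f=\frac{(w^2-1)\sin f}{e},\qquad(1+w)\sin^2f=2+e\cos f+\frac{(1-w^2)\cos f}{e} \tag{21}
$$

show that an error in $e$ also gives a member of $\mathcal V$. An error in $n$ adds $(\delta n/n)\,t\dot v_\rho$.

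The combination (19) removes odd functions. Substitution of eq. (18) gives

$$
\sum\lambda_k=\sum\lambda_k\cos f_k=\sum\lambda_k\cos^2\!f_k\,(2+e\cos f_k)=0 .
$$

Since $w^2\cos f=\cos f+e\cos^2\!f\,(2+e\cos f)$, the combination removes all of $\mathcal V$.

*(ii) The spin signal.* Projecting eq. (5) on the line of sight gives the displacement

$$
\frac{f}{2\pi}\left(\Delta\rho_p^{\rm GM}X+\Delta\rho_q^{\rm GM}Y\right)
$$

plus a combination of $\cos f$, $\sin f$, $X\sin f$ and $Y\sin f$. We have

$$
eX\sin f=\sin f-Y,\qquad Y\sin f=1-eX-(\cos f-X)/e,
$$

so the time derivatives of these four functions lie in $\mathcal V$. Modulo $\mathcal V$, the GM residual is therefore

$$
\delta v_\rho^{\rm GM}=\frac{\Delta\rho_p^{\rm GM}}{2\pi}\,g+\frac{\Delta\rho_q^{\rm GM}}{2\pi}\,\tilde g,\qquad g=w\cos f-f\sin f,\quad\tilde g=w\sin f+f(e+\cos f). \tag{22}
$$

The function $\tilde g$ is odd, and $\sum\lambda_kg(f_k)=-\mathcal D$. The spin thus contributes $\Delta\rho_p^{\rm GM}/2\pi$ to $\mathcal E$, as eq. (20) requires.

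*(iii) The perturbers.* Their action before pericentre is included in the osculating elements at $t=0$. The remaining displacement satisfies

$$
\delta\ddot{\boldsymbol x}=w^3\big(3\hat{\boldsymbol R}\hat{\boldsymbol R}^{\sf T}-1\big)\delta\boldsymbol x+\boldsymbol A,\qquad\delta\boldsymbol x(0)=\delta\dot{\boldsymbol x}(0)=0 .
$$

The matrix has norm $2w^3$. Suppose that $y(0)=\dot y(0)=0$ and $\ddot y\ge2w^3y+\mathcal A$. Integrating twice and applying the comparison theorem for Volterra inequalities gives $|\delta\boldsymbol x|\le y$. Integrating once then gives $|\delta\dot{\boldsymbol x}|\le|\dot y|$. Both bounds hold on either side of pericentre.

To construct $y$, let $r_{\rm p}$ be the pericentre distance, $\psi=r^3-r_{\rm p}^3$ and $x=r_{\rm p}/r$. From $\dot r^2=2w-w^2-j^2$ and $\ddot r=w^3-w^2$,

$$
\ddot\psi-2w^3\psi=3e+(1-x)(2+x)\left[2(1-x)-\frac{3(1-e)}{x}\right]. \tag{23}
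$$

For $e\ge0.95$ and $|f|\le150^\circ$ there are three cases.

- If $x\le0.15$, the bracket is positive, because $(1-e)/x=j^2/w<0.56$.
- If $0.15\le x\le0.9$, it is positive, because $2x(1-x)\ge0.18>3(1-e)$.
- If $x\ge0.9$, the whole second term is at least $-0.05$.

The right side of eq. (23) is therefore at least $2.8$, and we may take $y=\mathcal A\psi/2.8$. This gives

$$
|\delta\dot{\boldsymbol x}|\le\frac{15}{14}\,\mathcal A\,\frac{e|\sin f|}{w^2}. \tag{24}
$$

In these units $\mathcal A=\epsilon j^4$, which yields the first term on the right of eq. (20). The sum in $C$ increases with $e$ and is below 133 at $e=1$. Since $\mathcal D>3.76$ for $e\ge0.95$, we get $C<38$.

*(iv) The mean motion.* The term $(\delta n/n)\,t\dot v_\rho$ gives the last term of eq. (20), with

$$
\kappa=\sum_k\lambda_k\,\big(t\,w^2\sin f\big)_{f=f_k}.
$$

The function $t(f,e)=\int_0^fw^{-2}df$ satisfies

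$$
3e\,t=(1+w)\sin f/w^2+j^2\,\partial_et, \tag{25}
$$

as differentiation in $f$ shows. By eq. (21), the first term on the right contributes nothing to $\kappa$.

At $e=1$, with $D=\tan(f/2)$, we have $\partial_et=-\tfrac12(D-D^5/5)$, and so

$$
w^2\sin f\,\partial_et=\tfrac15\,(2w^2\cos f-6w+4)\in\mathcal V .
$$

The weighted sum of $w^2\sin f\,\partial_et$ is smooth in $e$ and vanishes at $e=1$. It is therefore $O(j^2)$, and $\kappa=O(j^4)$.

Finally, $\dot n/n=-3a\,\boldsymbol v\cdot\boldsymbol A/(GM_\bullet)$, and the orbit is shorter than $2\pi a$. Under (H2), $n$ thus varies by at most $6\pi\epsilon n$ during a revolution. The remaining terms in the Gauss equation for the mean anomaly integrate to $-2P_{\rm b}\langle rA_R\rangle/(na^2)-j\Theta_h$, whose magnitude is at most $2\pi\epsilon(3+j\sigma_h)$. Hence $|\delta n|/n\le(6\pi+3+j\sigma_h)\epsilon<23\epsilon$. ∎

The second measurable spin component, $\Delta\rho_q^{\rm GM}$, can be obtained to the same order from the odd part of the residual. By eqs. (21) and (25), the odd Keplerian residuals lie in the span of $\sin f$, $w^2\sin f$ and $w^2\cos f\,\partial_et$.

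At $e=1$ these are rational functions of $D$ with different growth at infinity, whereas $\tilde g$ is not rational. The four analytic functions are therefore independent on $0<f<150^\circ$. There are thus four anomalies at which their matrix of values is invertible, and its inverse stays bounded for $e$ near 1. One row of the inverse isolates $\Delta\rho_q^{\rm GM}$, and eq. (24) bounds the error by $O(\epsilon j^4)$.

### 3.4 The limit for any method

**Result 3.** *Under (H2), every estimator of a spin component based on the star's trajectory has worst-case error at least*

$$
\delta\chi=\frac{\epsilon j^4}{64\beta^3}. \tag{26}
$$

*This holds even if the three-dimensional trajectory is known without noise.*

*Proof.* In eq. (4) we have $w\le2$, $|\boldsymbol v|\le2$ and $|\boldsymbol\chi-3\chi_R\hat{\boldsymbol R}|\le2\chi$. A spin increment $\boldsymbol d$ therefore changes the acceleration by at most $64\beta^3|\boldsymbol d|\,GM_\bullet/p^2$.

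Choose $\boldsymbol d$ along the component to be measured, with length (26). The change in acceleration is then at most $\mathcal A$, so an admissible $\boldsymbol A(t)$ cancels it. The spins $\boldsymbol\chi\pm\boldsymbol d$ are thus compatible with the same trajectory, and any estimator errs by at least $|\boldsymbol d|$ on one of them. ∎

The exponent of $j$ in Result 2 is therefore optimal. The lower bounds in Results 1 and 3 concern all accelerations allowed by (H1) or (H2). Further knowledge of the perturbers can reduce the error, as eq. (16) shows.

## 4. Numerical evaluations and comparison with the spectroscopic accuracy

For S301 we adopt $M_\bullet=4.297\times10^6M_\odot$, $a=686.6$ au, $e=0.983$ and $i=124^\circ$ (Abd El Dayem et al. 2026). Astrometry leaves two solutions for $\omega$, about $180^\circ$ apart (Foschi et al. 2026), and we take $\omega=293^\circ$. Then

$$
\beta=0.0428,\quad GM_\bullet/a^2=0.0541\ {\rm m\,s^{-2}},\quad\hat{\boldsymbol\rho}=(-0.763,\ 0.324,\ -0.559),\quad\mathcal N=0.856,
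$$

and $(\sigma_p^2,\sigma_q^2,\sigma_h^2)=(72.2,\ 0.5,\ 0.587)$.

The seven epochs lie at $0$, $\pm1.0$, $\pm5.4$ and $\pm29.5$ days from pericentre, in emission time. Their weights are $\lambda_k=(1,\,-2.926,\,5.821,\,-3.895)$, with $\mathcal D=3.983$, $C=28.8$ and $\kappa\simeq4\times10^{-4}$.

The table lists the acceleration $\mathcal A_1$ for which the worst-case spin error reaches unity. It also gives the error for $\mathcal A=3.2\times10^{-6}$ m s$^{-2}$, the attraction of $10^3M_\odot$ at the apocentre distance. This is a reference value only, since a limit on the enclosed mass does not by itself bound the acceleration.

| Observable | $\mathcal A_1$ (m s$^{-2}$) | Worst-case $\delta\chi$ |
|---|---|---|
| Semi-amplitude $K$ | $6.5\times10^{-7}$ | 4.9 |
| Node (astrometry) | $1.1\times10^{-6}$ | 3.0 |
| Inclination | $2.5\times10^{-6}$ | 1.3 |
| $\sin i\sin\omega$, eq. (14) | $1.6\times10^{-5}$ | 0.21 |
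| Seven epochs, eq. (20) | $\ge2.1\times10^{-4}$ | $\le0.015$ |
| Any use of the trajectory, eq. (26) | $\le0.24$ | $\ge1.3\times10^{-5}$ |

The node and inclination rows evaluate the expression (12) at $\boldsymbol u=(\sin\omega,\cos\omega,0)$ and $(\cos\omega,-\sin\omega,0)$. For $K\propto\sin i/h$, the change of $h$ adds $\tan^2i\,(1+3e^2/2)/j^2$ under the square root of the inclination row.

The first four rows use (H1) and the last two use (H2). The gain in the fifth row does not come from this difference: a constant normal acceleration already produces 94 per cent of the listed nodal error.

**A thin disc.** A disc with $10^3M_\odot$ inside the apocentre has $\epsilon_{\rm d}=1.17\times10^{-4}$. It can roll the orbital plane by 4.0 times the largest Lense–Thirring angle. By eq. (17), it biases the spin obtained from $\sin i\sin\omega$ by at most 0.42, whatever its orientation and without calibration by other stars. Its acceleration peaks at pericentre, so eq. (17) is more useful for this disc than eq. (20).

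**Subtraction of the GE terms.** The radial velocity curve fixes the time scale $p/(\beta c)$, so the inferred $\beta$ scales as $M_\bullet^{1/3}$. The resulting error in $\boldsymbol\Theta^{\rm GE}$ biases the observable (13) by

$$
\delta\chi=\frac{|\rho_q|}{\beta\mathcal N}\frac{\delta M_\bullet}{M_\bullet}=8.8\,\frac{\delta M_\bullet}{M_\bullet}.
$$

Within one passage, the first post-Newtonian timing formula (Damour & Deruelle 1986) has only two terms that the Keplerian elements cannot absorb: the apsidal advance and the Shapiro delay. Their even contribution to $v_\rho$ is

$$
\beta^3c\,\rho_q\left[3g+\frac{2w^2(\cos f-\rho_p)}{(1-\rho_p\cos f)^2-\rho_q^2\sin^2f}\right].
$$

At fixed $K$, both $\rho_p$ and $\rho_q$ scale as $M_\bullet^{-1/3}$. Inserting the variation in eq. (19) gives $\delta\chi\simeq14\,\delta M_\bullet/M_\bullet$. A 1 per cent mass error thus costs 0.09 for the long-term observable and 0.14 for the seven epochs.

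**Measurement noise.** Suppose that $N$ spectra with independent errors $\sigma_v$ are shared among the seven epochs in proportion to the magnitudes of their weights in eq. (19). The statistical error of the spin is then

$$
\frac{\sigma_v\sum|\lambda_k|}{2\beta^4c\,\mathcal N\mathcal D\sqrt N}=\frac{2.0}{\sqrt N}\,\frac{\sigma_v}{1\ {\rm km\,s^{-1}}}.
$$

One hundred spectra at 1 km s$^{-1}$ would give 0.2.

The long-term observable needs two passages but fewer spectra. In the parabolic approximation, eqs. (21) and (25) show that changes of $p$ and of the pericentre time alter the odd part of $v_\rho$ only by a multiple of $w^2\sin f$. The epochs $\pm60^\circ$ and $\pm120^\circ$ then suffice to isolate $\Delta\rho_p$. Eight spectra at 1 km s$^{-1}$, four in each passage, give a statistical error of about 0.12.

**Higher orders.** These figures are leading-order values and take no account of observing windows or stellar variability. One omitted term deserves mention. Frame dragging of the light path (Wex & Kopeikin 1999; Hu & Shao 2026) adds

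$$
2\beta^4p\,w\;\frac{\boldsymbol\chi\cdot(\hat{\boldsymbol R}\times\hat{\boldsymbol\rho})}{1-\hat{\boldsymbol R}\cdot\hat{\boldsymbol\rho}}
$$

to the line-of-sight distance. It is formally of relative order $\beta$. For $\omega\simeq113^\circ$, however, the pericentre lies behind the SBH and the term must be included in the spin response of $\mathcal E$. It is linear in $\boldsymbol\chi$ with known coefficients, so it affects neither the cancellation of the elements nor the bound (24). Result 3 does not cover spin information carried by the light path.

## 5. Conclusions

We have bounded the effect of arbitrary diffuse matter on the relativistic signal in the radial velocity of a star orbiting Sgr A*.

For the changes from one orbit to the next, eq. (12) gives the exact limit on a spin measurement. At high eccentricity the best such observable is $\sin i\sin\omega$, because it ignores the roll of the orbit about its major axis. For S301 it is 14 times less vulnerable than the node.

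The seven-epoch combination (19) raises this factor to about 200. Its main error term depends only on the perturbing acceleration during two months around pericentre. Its scaling with eccentricity is optimal among all methods based on the trajectory. The constants in its upper bound and in the general lower bound still differ by a factor of about $10^3$, and we have not determined the sharp one.

Both observables use one star and the mass of the SBH. Neither requires a model of the geometry or motion of the surrounding matter.
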